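\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}{Question}

\newcommand{\X}{{\bigcirc}}
\newcommand{\E}{\Diamond}
\newcommand{\G}{\Box}
\newcommand{\U}{\mathbin{\mathsf{U}}}
\newcommand{\Rl}{\mathbin{\mathsf{R}}}
\newcommand{\Lan}{\mathcal{L}}
\newcommand{\Base}{\mathrm{B}}
\newcommand{\HO}{\mathrm{iLTL_O}}
\newcommand{\HC}{\mathrm{iLTL_C}}

\title{Axiomatizing Intuitionistic Linear Temporal Logic\\ without Co-Implication}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

This paper determines in which sense intuitionistic linear temporal logic with `next' ($\X$), `eventually' ($\E$) and `henceforth' ($\G$) can be finitely axiomatized in its own language. Formulas are evaluated on \emph{expanding models}, that is, intuitionistic Kripke models with an order-preserving successor function.

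The logic is decidable~\cite{BDF17}, also when `until' and `release' are added~\cite{BBDF20}, and its $\G$-free fragment has a finite Hilbert calculus~\cite{DF18,BDF22}. For the language with $\G$, Boudou, Di\'eguez, Fern\'andez-Duque and Kremer~\cite{BDFK21} proposed a sound calculus $\mathsf{CDTL}$ based on the axiom $\G(p\vee q)\to\G p\vee\E q$. There is also an infinitary axiomatization by Chopoghloo and Moniri~\cite{CM21}, and a labelled cyclic sequent calculus by Men\'endez Turata~\cite{Men23}.

The closest result is due to Fern\'andez-Duque, McLean and Zenger~\cite{FMZ24} and is presented in Chapter~7 of Zenger's thesis~\cite{Zen26}. They obtain a finite complete Hilbert calculus by enlarging the language with the co-implication of bi-intuitionistic logic. The new connective is used even in derivations of formulas that do not contain it, and the thesis ends by asking whether a finite axiomatization exists without it. The answer depends on whether rules may have side conditions, and we settle both cases.

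\begin{enumerate}
\item There is a finite, sound and complete Hilbert calculus $\HO$ without co-implication. One of its rules requires two variables to be fresh. The result also covers `until' and `release' (Theorem~\ref{t:main}).
\item Without side conditions there is no such calculus for $\X,\E,\G$. No system of schematic axioms and rules in a bounded number of variables derives exactly the valid formulas, even if the system is infinite and its rules are merely admissible (Theorem~\ref{t:nofinite}). In particular $\mathsf{CDTL}$ is incomplete.
\item If the number of variables is unbounded, then an explicit family of schematic induction rules gives a complete calculus $\HC$ (Theorem~\ref{t:main}).
\end{enumerate}
For rules that preserve truth in a model, we extend the failure of finite axiomatizability to `until' and `release', and to persistent models (Theorem~\ref{t:persistent}).

Our completeness proof adapts the method of quasimodels and definable simulations from~\cite{Fer18,DF18,FMZ24} and the stratified models of~\cite{BDF17}. What it adds is that eventualities are fulfilled for whole chains of worlds at once. Rules with fresh variables go back to Gabbay's irreflexivity rule~\cite{Gab81}. A related negative result, for classical dynamic topological logic, is due to Fern\'andez-Duque~\cite{Fer14}.

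Sections~\ref{s:syntax} and~\ref{s:axioms} introduce the logic and the two calculi. Sections~\ref{s:unwinding}--\ref{s:orbit} prove completeness, and Sections~\ref{s:nofinite} and~\ref{s:persistent} prove the negative results.

\section{Syntax and Semantics}\label{s:syntax}

Formulas of the language $\Lan$ are given by
\[
\varphi ::= \bot \mid p \mid \varphi\wedge\varphi \mid \varphi\vee\varphi \mid \varphi\to\varphi \mid \X\varphi \mid \E\varphi \mid \G\varphi ,
\]
where $p$ ranges over a countably infinite set $\mathsf{Prop}$. The language $\Lan^+$ also has $\varphi\U\psi$ and $\varphi\Rl\psi$. We put $\top:=\bot\to\bot$, $\bigwedge\emptyset:=\top$ and $\bigvee\emptyset:=\bot$, and $\to$ binds most weakly. Sections~\ref{s:syntax}--\ref{s:orbit} apply to either language. In a poset, $x^\uparrow$ and $x^\downarrow$ are the upset and the downset of $x$.

\begin{definition}
An \emph{expanding frame} $(W,\le,f)$ is a poset with an order-preserving function $f\colon W\to W$. It is \emph{persistent} if $f[w^\uparrow]=f(w)^\uparrow$ for all $w$. An \emph{expanding model} adds a monotone valuation $V\colon W\to\mathcal P(\mathsf{Prop})$. Variables, $\bot$, $\wedge$ and $\vee$ are evaluated as usual, and
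\begin{center}
\begin{tabular}{lll}
$w\models\varphi\to\psi$ & iff & every $v\ge w$ with $v\models\varphi$ has $v\models\psi$,\\
$w\models\X\varphi$ & iff & $f(w)\models\varphi$,\\
$w\models\E\psi$ & iff & $f^t(w)\models\psi$ for some $t<\omega$,\\
$w\models\G\psi$ & iff & $f^t(w)\models\psi$ for all $t<\omega$,\\
$w\models\varphi\U\psi$ & iff & for some $t$, $f^t(w)\models\psi$ and $f^i(w)\models\varphi$ for all $i<t$,\\
$w\models\varphi\Rl\psi$ & iff & for all $t$, $f^t(w)\models\psi$ or $f^i(w)\models\varphi$ for some $i<t$.
\end{tabular}
\end{center}
A formula is \emph{valid} if it holds at all worlds of all expanding models.
\end{definition}

The \emph{orbit} of $w$ is the sequence $w,f(w),f^2(w),\dots$ Truth is monotone in $\le$, and the following are valid:
\begin{equation}\label{e:unfold}
\begin{aligned}
\E\psi&\leftrightarrow\psi\vee\X\E\psi, &\qquad \varphi\U\psi&\leftrightarrow\psi\vee(\varphi\wedge\X(\varphi\U\psi)),\\
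\G\psi&\leftrightarrow\psi\wedge\X\G\psi, & \varphi\Rl\psi&\leftrightarrow\psi\wedge(\varphi\vee\X(\varphi\Rl\psi)).
\end{aligned}
\end{equation}

\begin{definition}
An \emph{$m$-chain} in a poset is a sequence $\bar x=(x_0\le\dots\le x_m)$. An \emph{$m$-condition} $\beta$ is a classical Boolean combination of expressions $i{:}\varphi$ with $0\le i\le m$, where $\bar x$ satisfies $i{:}\varphi$ if $\varphi$ holds at $x_i$. We write $\mathsf{not}$ and $\Rightarrow$ for classical negation and implication. The condition $\X\beta$ results from $\beta$ by replacing each $i{:}\varphi$ by $i{:}\X\varphi$.
\end{definition}

Thus $\bar x$ satisfies $\X\beta$ if and only if $f(\bar x)=(f(x_0),\dots,f(x_m))$ satisfies $\beta$.

\begin{lemma}\label{l:bracket}
For every $m$-condition $\beta$ there is a formula $[\beta]$ which holds at $w$ if and only if every $m$-chain in $w^\uparrow$ satisfies $\beta$.
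\end{lemma}
\begin{proof}
Put $\mathsf{not}\,\beta$ into disjunctive normal form. Each disjunct says that for every $i$ a conjunction $\alpha_i$ holds at $x_i$ and a disjunction $\delta_i$ fails there. Such a chain exists in $w^\uparrow$ if and only if
\[
\alpha_0\to\delta_0\vee\big(\alpha_1\to\delta_1\vee\cdots\vee(\alpha_m\to\delta_m)\cdots\big)
\]
fails at $w$. Let $[\beta]$ be the conjunction of these formulas.
\end{proof}

We compute the normal form by a fixed syntactic procedure, so that $[\beta]$ commutes with substitution. The lemma applies to any monotone notion of truth on a poset that obeys the clauses for $\bot,\wedge,\vee,\to$.

\section{Axiomatizations}\label{s:axioms}

A \emph{schematic rule} $\varphi_1,\dots,\varphi_r\,/\,\varphi$ is one that may be applied under every substitution. Axiom schemes are the case $r=0$. A \emph{schematic calculus} is a set of schematic rules. Its theorems are closed under substitution, so a substitution rule would add nothing.

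The base calculus $\Base$ of Table~\ref{tab:base} is the co-implication-free part of the calculus in~\cite{FMZ24,Zen26}. For $\Lan^+$ it also contains the two right-hand equivalences of~\eqref{e:unfold} and the axioms $\varphi\U\psi\to\E\psi$ and $\G\psi\to\varphi\Rl\psi$.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|ll|ll|}
\hline
$\mathsf{Int}$ & the usual intuitionistic axiom schemes & $\mathsf{MP}$ & $\varphi,\ \varphi\to\psi\ /\ \psi$\\
$\mathsf{D}$ & $\X\bot\to\bot$ & $\mathsf{Nec}$ & $\varphi\ /\ \X\varphi$\\
$\mathsf{Dist}$ & $\X(\varphi\vee\psi)\to\X\varphi\vee\X\psi$ & $\mathsf{Mon}_\E$ & $\varphi\to\psi\ /\ \E\varphi\to\E\psi$\\
$\mathsf{K}$ & $\X(\varphi\to\psi)\to(\X\varphi\to\X\psi)$ & $\mathsf{Mon}_\G$ & $\varphi\to\psi\ /\ \G\varphi\to\G\psi$\\
$\mathsf{Fix}_\E$ & $\varphi\vee\X\E\varphi\to\E\varphi$ & $\mathsf{Ind}_\E$ & $\X\varphi\to\varphi\ /\ \E\varphi\to\varphi$\\
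$\mathsf{Fix}_\G$ & $\G\varphi\to\varphi\wedge\X\G\varphi$ & $\mathsf{Ind}_\G$ & $\varphi\to\X\varphi\ /\ \varphi\to\G\varphi$\\
\hline
\end{tabular}
\caption{The axioms and rules of $\Base$}\label{tab:base}
\end{table}

All of~\eqref{e:unfold} is derivable in $\Base$. Indeed, $\chi=\psi\wedge\X\G\psi$ provably implies $\X\chi$, hence $\G\chi$, hence $\G\psi$. The argument for $\E$ is dual.

\begin{definition}
Let $\nu(p,q,\varphi):=(p\to\X p)\wedge(\X q\to q)\wedge((p\to\varphi)\vee(\varphi\to q))$. The calculus $\HO$ extends $\Base$ by \emph{convex induction} and the \emph{orbit rule},
\[
\mathsf{Cvx}\ \ \frac{\alpha\to\eta\vee\X\alpha\qquad\alpha\wedge\X\eta\to\eta}{\alpha\to\eta\vee\G\alpha}
\qquad\quad
\mathsf{Orb}\ \ \frac{\gamma\wedge\G\nu(p,q,\varphi)\to\delta\vee(\alpha\wedge p\to\eta\vee q)}{\gamma\to\delta\vee(\alpha\to\eta)},
\]
where $p,q$ are distinct variables that do not occur in $\alpha,\gamma,\delta,\eta,\varphi$.
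\end{definition}

\begin{definition}
The schematic calculus $\HC$ extends $\Base$ by the \emph{chain induction rules}
\[
\mathsf{Ch}_\G\ \ \frac{[\beta\Rightarrow\X\beta]\qquad[\beta\Rightarrow m{:}\psi]}{[\beta\Rightarrow m{:}\G\psi]}
\qquad\quad
\mathsf{Ch}_\E\ \ \frac{[\beta\Rightarrow\X\beta]\qquad[\beta\Rightarrow\mathsf{not}\ m{:}\psi]}{[\beta\Rightarrow\mathsf{not}\ m{:}\E\psi]}
\]
for all $m<\omega$ and all $m$-conditions $\beta$.
\end{definition}

\begin{lemma}[Soundness]\label{l:sound}
All theorems of $\HO$ and of $\HC$ are valid.
\end{lemma}
\begin{proof}
The calculus $\Base$ is routine. The premises of $\mathsf{Cvx}$ say that the set of worlds where $\alpha$ holds and $\eta$ fails is closed under $f$, so $\G\alpha$ holds on this set. Likewise, the first premise of a chain induction rule says that the set of chains satisfying $\beta$ is closed under $f$. The second premise then applies along the whole orbit of the last entry of such a chain.

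For $\mathsf{Orb}$, suppose that $w\le v$, $w\models\gamma$, $w\not\models\delta$, $v\models\alpha$ and $v\not\models\eta$. Order $W\times\omega$ as a disjoint union of copies of $W$, and let the successor of $(u,t)$ be $(f(u),t+1)$. Make $p$ true at $(u,t)$ iff $u\ge f^t(v)$, make $q$ false at $(u,t)$ iff $u\le f^t(v)$, and evaluate the other variables as at $u$. Formulas without $p,q$ then have the same value at $(u,t)$ as at $u$.

Since $f$ preserves order, $p\to\X p$ and $\X q\to q$ hold everywhere. Throughout the $t$-th copy, $p\to\varphi$ holds if $f^t(v)\models\varphi$, and $\varphi\to q$ holds otherwise. So $\G\nu(p,q,\varphi)$ holds everywhere, and $(v,0)$ witnesses that the premise fails at $(w,0)$.
\end{proof}

\section{From Relations to Expanding Models}\label{s:unwinding}

Let $\Sigma$ be a finite set of formulas closed under subformulas. A pair $(\Phi,\Psi)$ of subsets of $\Sigma$ is \emph{sensible} if it respects $\X$ and~\eqref{e:unfold} for the formulas in $\Sigma$. This means that $\X\varphi\in\Phi$ iff $\varphi\in\Psi$, that $\E\psi\in\Phi$ iff $\psi\in\Phi$ or $\E\psi\in\Psi$, and correspondingly for $\G,\U,\Rl$. A formula $\E\psi$ or $\varphi\U\psi$ of $\Sigma$ is \emph{pending} in $\Phi$ if it belongs to $\Phi$ and $\psi$ does not. A formula $\G\psi$ or $\varphi\Rl\psi$ of $\Sigma$ is \emph{pending} in $\Phi$ if it does not belong to $\Phi$ and $\psi$ does.

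\begin{lemma}[Truth Lemma]\label{l:truth}
Let $\ell\colon W\to\mathcal P(\Sigma)$ be a monotone labelling of an expanding frame. Suppose that membership in labels obeys the truth clauses for $\bot,\wedge,\vee,\to$, that every pair $(\ell(w),\ell(f(w)))$ is sensible, and that no formula is pending throughout an orbit. With $V(w)=\ell(w)\cap\mathsf{Prop}$, we have $w\models\varphi$ iff $\varphi\in\ell(w)$ for all $\varphi\in\Sigma$.
\end{lemma}
\begin{proof}
By induction on formulas. If $\varphi\U\psi\in\ell(w)$, consider the first world in the orbit of $w$ where it is not pending. By sensibility, $\psi$ is in the label of that world and $\varphi$ is in all earlier labels. Conversely, given such a world, sensibility carries $\varphi\U\psi$ back to $\ell(w)$. The case of $\E$ is the same, those of $\Rl$ and $\G$ are dual, and the rest are immediate.
\end{proof}

A relation $R$ on a poset is \emph{forth-up confluent} if $x\mathrel R y$ and $x\le x'$ imply $x'\mathrel R y'$ for some $y'\ge y$. A \emph{step} leads from an $m$-chain $\bar x$ to an $m$-chain $\bar y$ with $x_i\mathrel R y_i$ for all $i$. A chain \emph{reaches} a set $G$ if finitely many steps, possibly none, lead from it to a chain whose last entry is in $G$.

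\begin{lemma}[Unwinding]\label{l:unwind}
Let $R$ be a serial, forth-up confluent relation on a poset $X$, and let $x_*\in X$. Let $\mathcal S,\mathcal G$ be finite families of subsets of $X$ such that every chain reaches every $G\in\mathcal G$. Then there are an expanding frame $(W,\le,f)$ and an order-preserving map $h\colon W\to X$, with $x_*$ in its range, such that for all $w\in W$:
\begin{enumerate}
\item $h(w)\mathrel R h(f(w))$;
\item if $S\in\mathcal S$ meets $h(w)^\uparrow$, then $h(v)\in S$ for some $v\ge w$;
\item for every $G\in\mathcal G$ there is $t$ with $h(f^t(w))\in G$.
\end{enumerate}
\end{lemma}
\begin{proof}
We may assume $X\in\mathcal G$. Let $T_t$ be the tree of finite sequences over $\{0,\dots,t\}\times\mathcal S$, ordered by extension. Let $W$ be the disjoint union of these trees, and let $f$ be given by the inclusions $T_t\subseteq T_{t+1}$. We define the restrictions $h_t\colon T_t\to X$ of $h$ successively.

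To \emph{fill} a node $\tau^\frown(i,S)$ whose parent has a value $x$ means to assign it a point of $S\cap x^\uparrow$ if there is one, and $x$ otherwise. The map $h_0$ sends the root to $x_*$, and all other nodes are filled.

Suppose we are given $h_t$, a node $\tau\in T_t$, and a step from the chain of $h_t$-values of the prefixes of $\tau$ to a chain $\bar y$. Let $h_{t+1}$ map these prefixes to $\bar y$. By recursion on length, forth-up confluence gives every other $\rho\in T_t$ a value above that of its parent with $h_t(\rho)\mathrel R h_{t+1}(\rho)$. Then fill the nodes of $T_{t+1}\setminus T_t$. However the steps are chosen, $h$ preserves order and item~1 holds. Item~2 holds because the node $\tau^\frown(t,S)$ of $T_t$ is always filled.

To obtain item~3, list the countably many pairs $(\tau,G)$ so that each occurs infinitely often, and treat them in turn. To treat $(\tau,G)$, first use seriality at the root to advance $t$ at least once, until $\tau\in T_t$. Then follow steps by which the chain of values of the prefixes of $\tau$ reaches $G$.
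\end{proof}

\section{Completeness of Chain Induction}\label{s:chain}

Let $\vdash$ denote derivability in a calculus extending $\Base$. A \emph{prime theory} is a set of formulas that contains all theorems, is closed under $\mathsf{MP}$, omits $\bot$, and contains a disjunct of each of its disjunctions. Let $X$ be the poset of prime theories under inclusion. By the standard Lindenbaum argument, the theorems are the formulas lying in all prime theories, and membership obeys the truth clauses for $\bot,\wedge,\vee,\to$. We interpret conditions on $X$ by membership. By Lemma~\ref{l:bracket}, $\vdash[\beta]$ if and only if all $m$-chains in $X$ satisfy $\beta$.

By $\mathsf{Nec}$, $\mathsf K$, $\mathsf D$ and $\mathsf{Dist}$, the set $f(x):=\{\varphi\mid\X\varphi\in x\}$ is a prime theory whenever $x$ is. Clearly $f$ preserves order.

\begin{proposition}\label{p:chain}
If the theorems of a calculus extending $\Base$ are closed under $\mathsf{Ch}_\G$ and $\mathsf{Ch}_\E$, then every valid formula is a theorem.
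\end{proposition}
\begin{proof}
Suppose $\nvdash\varphi_*$, and choose $x_*\in X$ omitting $\varphi_*$. Let $\Sigma$ be the set of subformulas of $\varphi_*$, and let $\ell(x)=x\cap\Sigma$. By recursion on $|\Sigma\setminus\ell(x)|$ define the \emph{profile} of $x$ as
\[
\pi(x)=(\ell(x),\Pi(x)),\qquad \Pi(x)=\{\pi(y)\mid y\supseteq x,\ \ell(y)\ne\ell(x)\}.
\]
There are finitely many profiles, and each profile $\rho$ is defined by a $0$-condition $\beta_\rho$. This follows by the same recursion: if $\ell(x)=\Phi$, then $\Pi(x)$ consists of the profiles $\rho$ whose label properly contains $\Phi$ and for which $[\mathsf{not}\,\beta_\rho]\notin x$.

Write $x\preceq x'$ if $\ell(x)=\ell(x')$ and $\Pi(x)\subseteq\Pi(x')$. This relation is forth-up confluent. For let $x\preceq x'$ and $y\supseteq x$. If $\ell(y)=\ell(x)$, then $\Pi(y)\subseteq\Pi(x)$ and so $y\preceq x'$. Otherwise $\pi(y)\in\Pi(x')$, so some $y'\supseteq x'$ has the profile of $y$. Now let
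\[
x\mathrel R y\quad\text{iff}\quad y=f(x')\text{ for some $x'$ with }x\preceq x'.
\]
Then $R$ is serial and forth-up confluent. Since~\eqref{e:unfold} is derivable, $x\mathrel R y$ implies that $(\ell(x),\ell(y))$ is sensible.

For $\varepsilon\in\Sigma$ of the form $\E\psi$, $\varphi\U\psi$, $\G\psi$ or $\varphi\Rl\psi$, let $G_\varepsilon$ be the set of $x$ such that $\varepsilon$ is not pending in $\ell(x)$. We claim that every $m$-chain $\bar x$ reaches $G_\varepsilon$. Let $\Xi$ be the set of chains obtainable from $\bar x$ in finitely many steps. Let $\beta$ be an $m$-condition saying that a chain has the same sequence of profiles as some member of $\Xi$. If $\bar z$ has the profiles of $\bar y\in\Xi$, then a step leads from $\bar y$ to $f(\bar z)$, so $f(\bar z)\in\Xi$. Hence $\vdash[\beta\Rightarrow\X\beta]$.

Suppose the claim fails. Then $\varepsilon$ is pending at the last entry of every chain satisfying $\beta$. If $\varepsilon$ is $\E\psi$ or $\varphi\U\psi$, these entries all omit $\psi$. So $\mathsf{Ch}_\E$ gives $\E\psi\notin x_m$, whence $\varepsilon\notin x_m$. If $\varepsilon$ is $\G\psi$ or $\varphi\Rl\psi$, they all contain $\psi$. So $\mathsf{Ch}_\G$ gives $\G\psi\in x_m$, whence $\varepsilon\in x_m$. In both cases $\varepsilon$ is not pending at $x_m$, a contradiction.

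Apply Lemma~\ref{l:unwind}, where $\mathcal G$ consists of the sets $G_\varepsilon$ and $\mathcal S$ of the sets $\{x\mid\varphi\in x,\ \psi\notin x\}$ for $\varphi\to\psi\in\Sigma$. The labelling $\ell\circ h$ satisfies the hypotheses of Lemma~\ref{l:truth}, so $\varphi_*$ is not valid.
\end{proof}

\section{Completeness of the Finite Calculus}\label{s:orbit}

The orbit rule lets us name the entries of a chain by fresh variables. A condition on the chain then becomes a property of a single world below it, to which convex induction applies.

\begin{proposition}\label{p:orbit}
The theorems of $\HO$ are closed under $\mathsf{Ch}_\G$ and $\mathsf{Ch}_\E$.
\end{proposition}
\begin{proof}
We work with the prime theories of $\HO$. Suppose that the premises of one of the two rules are derivable, and let $\bar x$ be an $m$-chain satisfying $\beta$. We must show that $\G\psi\in x_m$ or that $\E\psi\notin x_m$, respectively.

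We define finite sets $\Delta_m\subseteq\dots\subseteq\Delta_0$. The \emph{$i$-type} of a prime theory $y$ is $y\cap\Delta_i$. For $s\subseteq\Delta_i$, regarded as an $i$-type, put $s^+=\bigwedge s$ and $s^-=\bigvee(\Delta_i\setminus s)$. Let $\Delta_m$ consist of $\psi,\G\psi,\E\psi$ and the formulas occurring in $\beta$ and $\X\beta$, and let
\[
\Delta_i=\Delta_{i+1}\cup\{s^+\to s^-\mid s\subseteq\Delta_{i+1}\}.
\]
Let $t_i$ be the $i$-type of $x_i$.

\smallskip\noindent\textsc{Step 1: Naming the chain.}
We find formulas $\gamma$, $P_i$, $Q_i$ for $i\le m$, and a prime theory $r\ni\gamma$, such that:
\begin{itemize}
\item[(a)] $\vdash\gamma\to\X\gamma$, and $\vdash P_{i+1}\to P_i$ for $i<m$;
\item[(b)] $\vdash\gamma\to\nu(P_i,Q_i,\varphi)$ for all $\varphi\in\Delta_i$;
\item[(c)] $r$ omits $\varepsilon_i:=P_i\wedge t_i^+\to Q_i\vee t_i^-$.
\end{itemize}
The contrapositive of $\mathsf{Orb}$ says the following. If there are prime theories $r\subseteq y$ with $\gamma\in r$, $\delta\notin r$, $\alpha\in y$ and $\eta\notin y$, then for any $\varphi$ and fresh $p,q$ there is such a pair that also has $\G\nu(p,q,\varphi)\in r$, $p\in y$ and $q\notin y$.

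We proceed in rounds $i=0,\dots,m$. At the start of round $i$ we have $r\subseteq y$ such that $r$ contains the current $\gamma$ and omits $\delta=\bigvee_{j<i}\varepsilon_j$, while $y$ contains $\alpha=P_{i-1}\wedge t_i^+$ and omits $\eta=t_i^-$. Initially $r=y=x_0$ and $\gamma=P_{-1}=\top$. Use the contrapositive once for each $\varphi\in\Delta_i$, with fresh $p_\varphi,q_\varphi$. Each time, conjoin $\G\nu(p_\varphi,q_\varphi,\varphi)$ to $\gamma$ and $p_\varphi$ to $\alpha$, and disjoin $q_\varphi$ to $\eta$. Then put
\[
P_i=P_{i-1}\wedge\bigwedge_{\varphi\in\Delta_i}p_\varphi,\qquad Q_i=\bigvee_{\varphi\in\Delta_i}q_\varphi .
\]
The final $y$ of the round witnesses $\varepsilon_i\notin r$. If $i<m$, then $y$ omits $t_{i+1}^+\to t_{i+1}^-$, because it has the $i$-type of $x_i$. So it has an extension of $(i+1)$-type $t_{i+1}$, which contains $P_i$ and starts the next round. This gives (c). Items (a) and (b) follow from $\mathsf{Fix}_\G$ and the distribution of $\X$ over $\wedge$ and $\vee$.

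\smallskip\noindent\textsc{Step 2: Reading off types.}
Let $B=\bigvee_i(P_i\to Q_i)$. Call a prime theory $v$ \emph{active} if $\gamma\in v$ and $B\notin v$. For each $i$, an active $v$ has an \emph{$i$-witness}, that is, an extension containing $P_i$ and omitting $Q_i$. By (b), $v$ contains $P_i\to\varphi$ or $\varphi\to Q_i$ for each $\varphi\in\Delta_i$, and the existence of a witness excludes both. So all $i$-witnesses have the same $i$-type
\[
s_i(v)=\{\varphi\in\Delta_i\mid P_i\to\varphi\in v\},
\]
and this is the unique $s\subseteq\Delta_i$ with $(P_i\to s^+)\wedge(s^-\to Q_i)\in v$.

There is a chain $\bar z$ in which each $z_i$ has $i$-type $s_i(v)$. Take a $0$-witness as $z_0$. Given $z_i$, let $\chi=s_{i+1}(v)^+\to s_{i+1}(v)^-\in\Delta_i$. An $(i+1)$-witness contains $P_i$ and omits $\chi$, so $\chi\notin s_i(v)$. Hence $\chi\notin z_i$, which provides $z_{i+1}$.

\smallskip\noindent\textsc{Step 3: Induction.}
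Call $\bar s=(s_0,\dots,s_m)$ \emph{good} if it is the sequence of types of a chain satisfying $\beta$. Let
\[
A=\gamma\wedge\bigvee_{\bar s\text{ good}}\ \bigwedge_{i\le m}\big((P_i\to s_i^+)\wedge(s_i^-\to Q_i)\big).
\]
Then $A\in v$ and $B\notin v$ if and only if $v$ is active and $\bar s(v)$ is good. By (c) this is true of $r$, with $s_i(r)=t_i$.

Suppose it is true of $v$, and let $\bar y$ be a chain with types $\bar s(v)$ that satisfies $\beta$. By (a) and (b), $f(v)$ is active and $f$ maps $i$-witnesses of $v$ to $i$-witnesses of $f(v)$. By Step~2 there is a chain $\bar z$ with types $\bar s(f(v))$. For $\varphi$ occurring in $\beta$,
\[
\varphi\in z_i\iff\varphi\in s_i(f(v))\iff\X\varphi\in s_i(v)\iff\X\varphi\in y_i .
\]
The first premise shows that $\bar y$ satisfies $\X\beta$. So $\bar z$ satisfies $\beta$, and $\bar s(f(v))$ is good. Therefore $\vdash A\to B\vee\X A$ and $\vdash A\wedge\X B\to B$, and $\mathsf{Cvx}$ yields $\G A\in r$. Let $y$ be an $m$-witness of $r$. It contains $\G A$ and $P_m$, omits $Q_m$, and agrees with $x_m$ on $\Delta_m$.

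For $\mathsf{Ch}_\G$, every good $\bar s$ has $\psi\in s_m$, so $\vdash A\to(P_m\to\psi)$. Hence $\chi=\G A\wedge P_m$ provably implies both $\psi$ and $\X\chi$. Thus $\vdash\chi\to\G\psi$ and $\G\psi\in y$.

For $\mathsf{Ch}_\E$, every good $\bar s$ has $\psi\notin s_m$, so $\vdash\psi\to\chi$ for $\chi=\G A\to Q_m$. Also $\vdash\X\chi\to\chi$, since $\G A$ provably implies $\X\G A$ and $\X Q_m\to Q_m$. Thus $\vdash\E\psi\to\chi$. As $\chi\notin y$, we get $\E\psi\notin y$.
\end{proof}

Lemma~\ref{l:sound} and Propositions~\ref{p:chain} and~\ref{p:orbit} together give the first main result.

\begin{theorem}[Soundness and completeness]\label{t:main}
In each of the languages $\Lan$ and $\Lan^+$, the following are equivalent for a formula $\varphi$:
\begin{enumerate}
\item $\varphi$ is valid over the class of expanding models;
\item $\varphi$ is derivable in the finite calculus $\HO$;
\item $\varphi$ is derivable in the schematic calculus $\HC$.
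\end{enumerate}
\end{theorem}

\section{Schematic Calculi Need Unboundedly Many Variables}\label{s:nofinite}

This section concerns $\Lan$. A schematic rule is \emph{admissible} if each of its instances with valid premises has a valid conclusion.

Fix $k\ge1$ and put $z=2k+1$. Take variables $q_1,\dots,q_z$, and let $q_{z+1}:=\bot$. Let $\theta$ be the $0$-condition that $q_a$ holds and $q_{a+1}$ fails for some odd $a$, and put
\[
\Omega_k:=\G[\theta\Rightarrow\X\theta]\wedge q_z\to\G(q_1\vee q_3\vee\dots\vee q_z).
\]
This formula is valid, since its antecedent makes $\theta$ hold along the whole orbit.

Suppose towards a contradiction that $\xi_1,\dots,\xi_D=\Omega_k$ is a derivation by admissible schematic rules with at most $k$ variables each. Let $\Sigma$ be the set of subformulas of $\xi_1,\dots,\xi_D$, and let $N\ge1$ bound the nesting depth of $\X$ in $\Sigma$.

We first refute $\Omega_k$ in a finite structure with a non-standard reading of $\E$ and $\G$. This reading becomes the standard one when a single transition is lowered, and the transition can be chosen so that $k$ given formulas do not detect the change. Since admissible rules need not preserve truth in any one model, we then turn the structure into a translation of formulas.

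\subsection{A Finite Structure}

Let $r_0,\dots,r_{L-1}$ consist of $D+2$ copies of the \emph{block} $0,2,\dots,2k$, followed by the pairs $z,b$ for all odd $b\le z$:
\[
\underbrace{0,2,\dots,2k}_{\text{block }0},\ \dots,\ \underbrace{0,2,\dots,2k}_{\text{block }D+1},\ z,1,\ z,3,\ \dots,\ z,z .
\]
The indices $\sigma<L$ are called \emph{stages}, and $\sigma\pm1$ is taken modulo $L$. The stages in blocks $0,\dots,D-1$ are \emph{early}. Let
\[
Y=\{(\sigma,i,a)\mid\sigma<L,\ 0\le i\le N,\ r_\sigma\le a\le z\}.
\]
We call $(\sigma,i)$ the \emph{column} and $a$ the \emph{level} of a point. Points of one column are ordered by level, and points of different columns are incomparable. For $r_\sigma\le a\le z$ put
\[
g_\sigma(a)=\begin{cases}r_{\sigma+1}&\text{if $a=r_\sigma$ and $a$ is even,}\\ \text{the least odd number}\ge r_{\sigma+1}&\text{otherwise.}\end{cases}
\]
Let $F(\sigma,i,a)=(\sigma,i-1,a)$ for $i>0$, and $F(\sigma,0,a)=(\sigma+1,N,g_\sigma(a))$. Then $F\colon Y\to Y$ preserves order and maps odd levels to odd levels.

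Define a monotone relation $\Vdash$ on $Y$ as follows. The variable $q_b$ holds at the levels $\ge b$, and other variables hold nowhere. The connectives $\bot,\wedge,\vee,\to,\X$ have their usual clauses in $(Y,\le,F)$. Finally, $x\Vdash\E\xi$ iff $\xi$ holds at some point of $Y$, and $x\Vdash\G\xi$ iff $\xi$ holds at all points of $Y$. The condition $\theta$ is satisfied exactly at the odd levels, so $[\theta\Rightarrow\X\theta]$ holds everywhere. All variables fail at level $0$. Hence
\begin{equation}\label{e:fails}
x\nVdash\Omega_k\quad\text{for every point $x$ of level $z$.}
\end{equation}

\begin{lemma}\label{l:local}
Let $\xi\in\Sigma$ have $\X$-depth $d$.
\begin{enumerate}
\item For points with $i\ge d$, whether $(\sigma,i,a)\Vdash\xi$ depends only on $a$.
\item In general it depends only on $i$, $a$ and the restriction of $g_\sigma$ to $\{a,\dots,z\}$.
\item If $\xi$ holds (fails) somewhere in $Y$, then it holds (fails) at a point $(\sigma,i,r_\sigma)$ with $\sigma$ not early.
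\end{enumerate}
\end{lemma}
\begin{proof}
Items 1 and 2 follow by induction on $\xi$. Formulas beginning with $\E$ or $\G$ are constant on $Y$. The clause for $\to$ refers only to the levels $a,\dots,z$ of the same column. The clause for $\X$ refers to $(\sigma,i-1,a)$ if $i>0$. If $i=0$, it refers to $(\sigma+1,N,g_\sigma(a))$, where item~1 applies.

If $\xi$ fails at $(\sigma,i,a)$, it fails at $(\sigma,i,r_\sigma)$. If $\sigma$ is early, the corresponding stage $\sigma'$ of block $D$ has $r_{\sigma'}=r_\sigma$ and $g_{\sigma'}=g_\sigma$, so $\xi$ fails at $(\sigma',i,r_{\sigma'})$. If $\xi$ holds at $(\sigma,i,a)$, it holds at $(\sigma,i,z)$. The number $b=g_\sigma(z)$ is odd, and the first stage $\sigma'$ of the pair $z,b$ has $r_{\sigma'}=z$ and $g_{\sigma'}(z)=b$. So $\xi$ holds at $(\sigma',i,r_{\sigma'})$.
\end{proof}

For an early stage $s$ put $u_s=(s,N,r_s)$ and $u_s^+=(s,N,r_s+1)$. The map $F$ sends the column $(s-1,0)$ into $\{u_s,u_s^+\}$. Let $F_s$ send this whole column to $u_s$ and agree with $F$ elsewhere. Then $F_s$ preserves order and $F_s(x)\le F(x)$ for all $x$. Since $g_\sigma(r_\sigma)=r_{\sigma+1}$ for $\sigma<L-1$, we have:
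\begin{itemize}
\item[($*$)] Every infinite sequence that starts at $u_s$ and applies $F$ or $F_s$ at each step visits all points $(\sigma,i,r_\sigma)$ with $s\le\sigma<L$.
\end{itemize}

\subsection{Translations}

\begin{definition}
Let $s$ be early. An \emph{$s$-chart} on an expanding frame is an upset $C$ closed under $f$, possibly empty, with a map $\lambda\colon C\to Y$ such that for all $w\in C$:
\begin{itemize}
\item[(C1)] $\lambda[w^\uparrow]=\lambda(w)^\uparrow$;
\item[(C2)] $\lambda(f(w))$ is $F(\lambda(w))$ or $F_s(\lambda(w))$;
\item[(C3)] $\lambda(f^t(w))=u_s$ for some $t$.
\end{itemize}
\end{definition}

Charts can be described by a formula. Take a variable $e_x$ for each $x\in Y$, and say that a world $w$ \emph{displays} $x$ if $\{y\mid w\models e_y\}=x^\downarrow$. The formula $\chi_x=\bigwedge_{y\le x}e_y\to\bigvee_{y\not\le x}e_y$ fails at $w$ if and only if some $v\ge w$ displays $x$. Let $\beta_s$ be the $0$-condition on $w$ saying that for some $x\in Y$ all of the following hold:
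\begin{itemize}
\item $w$ displays $x$, and $\chi_y$ fails at $w$ exactly for the $y\ge x$;
\item $f(w)$ displays $F(x)$ or $F_s(x)$;
\item $\G\chi_{u_s}$ fails at $w$.
\end{itemize}
Put $c_s=\G[\beta_s]$. In any model, the worlds satisfying $c_s$ and the points they display form an $s$-chart, which we call \emph{the $s$-chart of the model}. Here (C3) uses that $u_s$ is minimal in $Y$.

Conversely, let $(C,\lambda)$ be an $s$-chart on a frame, and make $e_y$ true exactly at the $w\in C$ with $\lambda(w)\ge y$. Then the worlds in $C$ satisfy $\beta_s$ and the others display nothing. So $(C,\lambda)$ is the $s$-chart of the resulting model.

For a formula $\xi$ let $\langle\xi\rangle_s=c_s\wedge\bigvee\{e_x\mid x\Vdash\xi\}$. It holds exactly at the worlds $w$ of the $s$-chart with $\lambda(w)\Vdash\xi$. Define the translation $\xi^s$ by
\[
p^s=\langle p\rangle_s,\qquad(\X\xi)^s=\X\xi^s\vee\langle\X\xi\rangle_s,
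\]
and let it commute with $\bot,\wedge,\vee,\to,\E,\G$.

\begin{lemma}\label{l:chart}
Let $(C,\lambda)$ be the $s$-chart of a model, $w\in C$ and $\xi\in\Sigma$. Then $w\models\xi^s$ iff $\lambda(w)\Vdash\xi$.
\end{lemma}
\begin{proof}
By induction on $\xi$, using (C1) for $\to$. If $w\models\X\xi^s$, then $\xi$ holds at $\lambda(f(w))\le F(\lambda(w))$, so $\lambda(w)\Vdash\X\xi$. Hence $(\X\xi)^s$ is equivalent on $C$ to its second disjunct. By (C3), ($*$) and Lemma~\ref{l:local}(3), $\xi$ holds (fails) somewhere in $Y$ if and only if it does so at some $\lambda(f^t(w))$. This covers $\E$ and $\G$.
\end{proof}

\begin{lemma}\label{l:subst}
Given at most $k$ formulas $\bar\alpha$ from $\Sigma$, each of the blocks $0,\dots,D-1$ contains a stage $s$ with the following property. For every formula $\varphi(\bar p)$ with variables among $\bar p$ and $\varphi(\bar\alpha)\in\Sigma$, the formulas $\varphi(\bar\alpha)^s$ and $\varphi(\bar\alpha^s)$ hold at the same worlds of every model.
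\end{lemma}
\begin{proof}
By Lemma~\ref{l:local}(1), the truth of a formula from $\Sigma$ in the columns $(\sigma,N)$ is a monotone function of the level alone. So it separates the levels $2j$ and $2j+1$ for at most one of the $k+1$ values of $j$. Hence the block has a stage $s$ such that no member of $\bar\alpha$ separates $u_s$ from $u_s^+$.

By induction on $\varphi$, no $\varphi(\bar\alpha)\in\Sigma$ separates these points. For $\to$, use that $u_s^\uparrow=\{u_s\}\cup(u_s^+)^\uparrow$. For $\X$, note that $\X\xi\in\Sigma$ and $\xi$ agree on the column $(s,N)$ by Lemma~\ref{l:local}(1). The other cases are trivial.

Thus, for $\xi=\varphi(\bar\alpha)\in\Sigma$, $F(x)\Vdash\xi$ implies $F_s(x)\Vdash\xi$. By (C2) and Lemma~\ref{l:chart}, $\langle\X\xi\rangle_s$ then implies $\X\xi^s$, so $(\X\xi)^s$ is equivalent to $\X\xi^s$. Another induction on $\varphi$ finishes the proof.
\end{proof}

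Different inferences of the derivation require different stages. The next lemma allows us to move to an earlier stage. It rests on the fact that a path lowered at stage $s$ passes through $u_{s'}$ for every early $s'\ge s$.

\begin{lemma}\label{l:transfer}
Let $s\le s'$ be early stages and $\xi_*\in\Sigma$. If $\xi_*^{s'}$ is valid, then so is $\xi_*^s$.
\end{lemma}
\begin{proof}
Suppose that $\xi_*^s$ fails at a world $w_*$ of a model $(W,\le,f,V)$. Let $(C,\lambda)$ be its $s$-chart and $O=W\setminus C$. Let $X$ be the disjoint union of the posets $O$ and $Y$, where in addition $w\le\lambda(v)$ whenever $w\in O$, $v\in C$ and $w\le v$. Let $\kappa\colon W\to X$ be the identity on $O$ and $\lambda$ on $C$. By (C1), $X$ is a poset and $\kappa[w^\uparrow]=\kappa(w)^\uparrow$ for all $w\in W$.

Put $\ell(w)=\{\xi\in\Sigma\mid w\models\xi^s\}$ for $w\in O$, and $\ell(x)=\{\xi\in\Sigma\mid x\Vdash\xi\}$ for $x\in Y$. By Lemma~\ref{l:chart},
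\begin{equation}\label{e:labels}
\xi\in\ell(\kappa(w))\iff w\models\xi^s\qquad(w\in W,\ \xi\in\Sigma).
\end{equation}

Let $g\colon X\to X$ be $\kappa\circ f$ on $O$ and $F$ on $Y$. It preserves order on each part. It also does so between the parts: if $w\in O$, $v\in C$ and $w\le v$, then $g(w)\le\lambda(f(v))\le F(\lambda(v))$. Let $R$ be the union of the graphs of $g$ and $F_{s'}$. Both are order-preserving maps defined on upsets, so $R$ is forth-up confluent, and it is serial.

We claim that every chain reaches $G=O\cup\{u_{s'}\}$. First apply $g$ until each entry either lies in $Y$ or will stay in $O$ under all further applications. If the last entry lies in $O$, we are done. Otherwise the entries in $Y$ form a final segment of the chain and lie in one column. If there are no entries in $O$, apply $g$ until this column is $(s'-1,0)$, and then apply $F_{s'}$.

In the remaining case let $w$ be the last entry in $O$. The next entry is $\lambda(v)$ for some $v\in C$ with $v\ge w$. By (C3) for $f(v)$, and by ($*$), there is $t\ge1$ with $\lambda(f^t(v))=u_{s'}$. Apply $g$ another $t-1$ times. Since $F$ and $F_s$ act alike on columns, the entries in $Y$ are now in the column of $\lambda(f^{t-1}(v))$, which is $(s'-1,0)$. Finally apply $g$ to the entries in $O$ and $F_{s'}$ to the others. The latter all become $u_{s'}$, and the last entry in $O$ becomes $f^t(w)$. The result is a chain because $f^t(w)\le f^t(v)$. This proves the claim.

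Apply Lemma~\ref{l:unwind} with $x_*=\kappa(w_*)$ and $\mathcal G=\{G\}$. Let $\mathcal S$ consist of the singletons of $Y$ and the sets $\{x\mid\varphi\in\ell(x),\ \psi\notin\ell(x)\}$ for $\varphi\to\psi\in\Sigma$. We obtain a frame $(W',\le,f')$ and a map $h$. The three items of that lemma show that $h$ restricted to $C'=h^{-1}[Y]$ is an $s'$-chart. Choose a valuation that makes it the $s'$-chart of the model. It remains to show that
\[
w'\models\xi^{s'}\iff\xi\in\ell(h(w'))\qquad(w'\in W',\ \xi\in\Sigma),
\]
for then $\xi_*^{s'}$ fails at any world mapped to $x_*$.

On $C'$ this is Lemma~\ref{l:chart}. For $h(w')=w\in O$ we use induction on $\xi$ and~\eqref{e:labels}. Translated variables fail at both $w$ and $w'$, and $\bot,\wedge,\vee$ are immediate. For $\to$, use $h[w'^\uparrow]\subseteq\kappa[w^\uparrow]$ in one direction and the family $\mathcal S$ in the other. For $\X$, the second disjunct of the translation fails at both worlds, and $h(f'(w'))=\kappa(f(w))$.

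For $\E$ and $\G$, note that $h(f'^t(w'))=\kappa(f^t(w))$ up to and including the first $t$ with $f^t(w)\in C$. If there is no such $t$, the induction hypothesis applies along the whole orbits. Otherwise it applies before $t$, while the translations of $\xi$ itself agree at time $t$ by Lemma~\ref{l:chart}. In both cases they agree at time $0$.
\end{proof}

\begin{theorem}\label{t:nofinite}
The valid formula $\Omega_k$ has no derivation by admissible schematic rules of $\Lan$ with at most $k$ variables each. Consequently, if the theorems of a schematic calculus for $\Lan$ are exactly the valid formulas, then the number of variables in its rules is unbounded. In particular the calculus is infinite.
\end{theorem}
\begin{proof}
Consider the supposed derivation $\xi_1,\dots,\xi_D$. Let $\xi_d$ be inferred by a rule $\varphi_1(\bar p),\dots,\varphi_r(\bar p)\,/\,\varphi(\bar p)$ under the substitution $\bar\alpha$. Choose a stage $s_d$ in block $D-d$ for $\bar\alpha$ by Lemma~\ref{l:subst}. Then $s_1>\dots>s_D$.

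We show by induction on $d$ that $\xi_d^{s_d}$ is valid. Put $s=s_d$. The premises $\varphi_j(\bar\alpha)$ are earlier lines, so each $\varphi_j(\bar\alpha)^s$ is valid by the induction hypothesis and Lemma~\ref{l:transfer}. By the choice of $s$, each $\varphi_j(\bar\alpha^s)$ is valid. By admissibility so is $\varphi(\bar\alpha^s)$, which is equivalent to $\xi_d^s$.

Thus $\Omega_k^s$ is valid for $s=s_D$. But the identity is an $s$-chart on the expanding frame $(Y,\le,F_s)$. So Lemma~\ref{l:chart} gives $x\Vdash\Omega_k$ for all $x\in Y$, contradicting~\eqref{e:fails}.

For the second statement, observe that a calculus whose theorems are exactly the valid formulas has only admissible rules.
\end{proof}

\section{Until, Release and Persistent Models}\label{s:persistent}

Lemma~\ref{l:local} has no evident analogue for $\U$ and $\Rl$, so for $\Lan^+$ we use a different family of formulas. It exploits long cycles, in the spirit of the classical arguments about identities of regular expressions (see~\cite{Con71}). For $n\ge2$ let
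\[
\Lambda_n:=\G(\X^np\to p)\wedge\G(p\vee(q\to\X^nq))\to p\vee(q\to\G\E q).
\]
This formula is valid. If its antecedent holds and $p$ fails at $w$, then $p$ fails at every $f^{nt}(w)$, so $q\to\X^nq$ holds there. Hence for $v\ge w$ with $v\models q$, all worlds $f^{nt}(v)$ satisfy $q$.

A \emph{fan} is a poset with a least element in which all other elements are maximal. A \emph{fan frame} is a disjoint union of $\omega$ copies of a fan, with $f$ mapping each copy identically onto the next. Fan frames are persistent. A schematic rule is \emph{fan-sound} if its conclusion holds everywhere in each model on a fan frame in which its premises hold everywhere. Every axiom valid over persistent models is fan-sound, and so are the rules of $\Base$ and $\varphi\,/\,\G\varphi$.

\begin{theorem}\label{t:persistent}
No finite set of fan-sound schematic rules of $\Lan$ or $\Lan^+$ derives all $\Lambda_n$. Hence, in either language, neither the logic of expanding models nor that of persistent models is obtained from $\Base$ by adding finitely many axiom schemes.
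\end{theorem}
\begin{proof}
Choose $n>2^b$, where $b$ bounds the number of subformulas of each rule. Let $Z$ consist of points $w_a,x_a$ for $a\in\mathbb Z/n$ and $y_j$ for $j\in\mathbb Z$. The strict order is given by $w_a<x_c$ for all $a,c$, and by $w_a<y_j$ for $j\not\equiv a\pmod n$. Let $f$ add $1$ to each index, so that $f$ is an order automorphism. Let $p$ fail only at $w_0$. Let $q$ hold exactly at $x_0$ and at the $y_j$ with $j\le0$ and $n\mid j$. Other variables hold nowhere.

Define $\Vdash$ by the usual clauses at the points $y_j$ and $w_a$. At $x_a$, a formula takes its eventual value at $y_j$ as $j\to-\infty$ with $j\equiv a$. This value exists by induction on formulas. Indeed, suppose $\varphi$ and $\psi$ are $n$-periodic for $j\le J$. If $\varphi$ holds and $\psi$ fails at all these $y_j$, then $\varphi\U\psi$ is constant on them. Otherwise its value is decided within $n$ steps when $j\le J-n$. The cases of $\Rl,\E,\G$ are alike.

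The propositional clauses, the clause for $\X$ and the unfoldings~\eqref{e:unfold} hold at every point. Moreover $\Vdash$ is monotone, again by induction. A finite witness for a temporal formula at $w_a$ passes to the points above $w_a$ by the induction hypothesis and~\eqref{e:unfold}. The only other case is that $\G\psi$ or $\varphi\Rl\psi$ holds at $w_a$ because $\psi$ holds at every $w_c$. Then $\psi$ holds at every $y_j$, so the formula holds at all maximal points.

Both $\X^np\to p$ and $p\vee(q\to\X^nq)$ hold everywhere, because $x_0$ is the only point above $w_0$ satisfying $q$. But $\G\E q$ fails at every $y_j$, hence at $x_0$. So $w_0\nVdash\Lambda_n$. It remains to show that the formulas holding everywhere in $Z$ are closed under the given rules.

Fix a rule, with set of subformulas $\Sigma$, and a substitution $\sigma$. Put $\ell(u)=\{\varphi\in\Sigma\mid u\Vdash\sigma\varphi\}$. By the choice of $n$ there are $c\ne c'$ with $\ell(x_c)=\ell(x_{c'})$. A \emph{run} is a sequence of points $\rho(t)>w_t$ for $t<\omega$ whose consecutive labels form sensible pairs and which eventually follows $f$ on the points $y_j$. Every $u>w_t$ equals $\rho(t)$ for some run. Before time $t$ use $f^{-1}$, and afterwards proceed as follows.
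\begin{enumerate}
\item If $u=y_j$, follow $f$.
\item If $u=x_a$ with $a\not\equiv t$, choose $j\equiv a$ with $\ell(y_j)=\ell(x_a)$, and continue with $y_{j+1},y_{j+2},\dots$
\item If $u=x_a$ with $a\equiv t$, follow $f$ to $x_c$, move to $x_{c'+1}$, and continue as in case~2.
\end{enumerate}
Consider the fan frame whose fan has the runs as its maximal elements. In the $t$-th copy, label the least element by $\ell(w_t)$ and the run $\rho$ by $\ell(\rho(t))$. This labelling satisfies the hypotheses of Lemma~\ref{l:truth}, and it uses exactly the labels that occur in $Z$. If the $\sigma$-instances of the premises hold everywhere in $Z$, then the premises hold everywhere in the resulting model. So does the conclusion, and hence its $\sigma$-instance holds everywhere in $Z$.
\end{proof}

In particular, the calculus $\mathsf{CDTL}^+$ of~\cite{BDFK21} is incomplete for persistent models.

\section{Conclusion}

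The question from~\cite{Zen26} has the following answer. Intuitionistic linear temporal logic with $\X$, $\E$ and $\G$ has a finite axiomatization without co-implication if one rule may ask for fresh variables. It has none if all axioms and rules must be schematic. So an extension of the language, as in~\cite{FMZ24,Zen26}, is unavoidable for a finite schematic calculus.

With `until' and `release' our completeness results hold unchanged. Our negative result is weaker there, since Theorem~\ref{t:persistent} does not cover all admissible rules. We leave this case open.

\begin{question}
Is the set of valid $\Lan^+$-formulas generated by finitely many admissible schematic rules?
\end{question}

\begin{thebibliography}{99}
\bibitem{BBDF20} P.~Balbiani, J.~Boudou, M.~Di\'eguez and D.~Fern\'andez-Duque. Intuitionistic linear temporal logics. \emph{ACM Transactions on Computational Logic} 21 (2020). arXiv:1912.12893.
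\bibitem{BDF17} J.~Boudou, M.~Di\'eguez and D.~Fern\'andez-Duque. A decidable intuitionistic temporal logic. In \emph{CSL 2017}. arXiv:1704.02847.
\bibitem{BDF22} J.~Boudou, M.~Di\'eguez and D.~Fern\'andez-Duque. Complete intuitionistic temporal logics for topological dynamics. \emph{Journal of Symbolic Logic} 87 (2022). arXiv:1910.00907.
\bibitem{BDFK21} J.~Boudou, M.~Di\'eguez, D.~Fern\'andez-Duque and P.~Kremer. Exploring the jungle of intuitionistic temporal logics. \emph{Theory and Practice of Logic Programming} 21 (2021). arXiv:1912.12895.
\bibitem{CM21} S.~Chopoghloo and M.~Moniri. A strongly complete axiomatization of intuitionistic temporal logic. \emph{Journal of Logic and Computation} 31 (2021).
\bibitem{Con71} J.~H.~Conway. \emph{Regular Algebra and Finite Machines}. Chapman and Hall, 1971.
\bibitem{DF18} M.~Di\'eguez and D.~Fern\'andez-Duque. An intuitionistic axiomatization of `eventually'. In \emph{Advances in Modal Logic} 12, 2018. arXiv:1804.03217.
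\bibitem{Fer14} D.~Fern\'andez-Duque. Non-finite axiomatizability of dynamic topological logic. \emph{ACM Transactions on Computational Logic} 15 (2014). arXiv:1207.5140.
\bibitem{Fer18} D.~Fern\'andez-Duque. The intuitionistic temporal logic of dynamical systems. \emph{Logical Methods in Computer Science} 14 (2018). arXiv:1611.06929.
\bibitem{FMZ24} D.~Fern\'andez-Duque, B.~McLean and L.~Zenger. A sound and complete axiomatisation for intuitionistic linear temporal logic. In \emph{KR 2024}.
\bibitem{Gab81} D.~M.~Gabbay. An irreflexivity lemma with applications to axiomatizations of conditions on tense frames. In \emph{Aspects of Philosophical Logic}, Reidel, 1981.
\bibitem{Men23} G.~Men\'endez Turata. \emph{Cyclic Proof Systems for Modal Fixpoint Logics}. PhD thesis, University of Amsterdam, ILLC DS-2023-11.
\bibitem{Zen26} L.~Zenger. \emph{Intuitionistic Dynamic Logic}. PhD thesis, Ghent University. arXiv:2607.13528, 2026.
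\end{thebibliography}

\end{document}
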